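# A short proof of coming down from infinity for damped rough differential equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bonnefoi, Chandra, Moinat and Weber proved that solutions of $dY=-|Y|^{m-1}Y\,dt+\sigma(Y)\,dX$ obey a bound independent of the initial condition, where $X$ is a branched rough path of any regularity $\alpha\in(0,1)$. We give a short proof directly from the definitions, with the same exponents and the same smoothness of $\sigma$. A weighted $\ell^1$ norm on forests replaces the combinatorial analysis of remainders, and one backward step from a maximum point gives the global bound. A single argument covers bounded and polynomially growing coefficients.

## 1. Introduction

Fix $m>1$ and $\alpha\in(0,1)$. Put $N=\lfloor 1/\alpha\rfloor$, $\beta=1/(m-1)$ and $\langle y\rangle=(1+|y|^2)^{1/2}$. On $[0,1]$ consider

$$dY_t=b(Y_t)\,dt+\sum_{\mu=1}^d\sigma_\mu(Y_t)\,dX^\mu_t,\qquad Y_0=y_0\in\mathbb R^k,\qquad b(y)=-|y|^{m-1}y. \tag{1}$$

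Here $\sigma_\mu\in C^N(\mathbb R^k,\mathbb R^k)$, and $X$ is a branched $\alpha$-rough path. Its size is $\|X\|=\max_h [X:h]^{1/|h|}$, the maximum being over trees with at most $N$ vertices. Section 2 recalls the definitions.

### Known results

The main theorem of Bonnefoi, Chandra, Moinat and Weber [BCMW, Theorem 1.4] states that

$$|Y_t|\le C\max\{t^{-\beta},\,\|X\|^{1/\kappa}\},\qquad 0<t\le1, \tag{2}$$

with $C$ independent of $y_0$ and $X$, in each of two cases.

* **(a)** The derivatives of $\sigma$ of order $0\le j\le N$ are bounded by $C_\sigma$. Here $\kappa=m\alpha$.
* **(b)** They are bounded by $C_\sigma\langle y\rangle^{\gamma-j}$, where $1\le\gamma<1+(m-1)\alpha$. Here $\kappa=(m-1)\alpha+1-\gamma$.

Their proof has a local part and a global part. The local part bounds the rough integral. It uses elementary differentials with their symmetry factors, a grafting product on forests, the duality of grafting with the coproduct, the compatibility of grafting with elementary differentials, and the generalised Taylor formula of [H, Proposition A.1]. The global part uses a mollification estimate of Moinat and Weber [MW] and an iteration over a sequence of times.

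Chevyrev and Gubinelli [CG] simplified the global part. They rescale around a point where the desired bound is worst and compare with the noiseless equation. Their method recovers (a) and (b), allows more general $\sigma$, and also applies to singular PDEs. For rough equations it still relies on the generalised Taylor formula for the remainder that underlies [BCMW]; see the comparison in [ABZ, Section 1]. Agabiti, Bonicelli and Zambotti [ABZ] derive further remainder formulas by grafting, and Ying [Y] proves non-explosion criteria. These two works do not assume damping.

### What is new

Our contribution is a simpler proof, chiefly of the local part. We never compute a coefficient of the expansion of $Y$ or a remainder attached to an individual tree. We estimate the whole expansion in one submultiplicative norm, in which polynomials are locally Lipschitz and adding a root is a contraction. None of the tools listed above for [BCMW] is needed, nor a comparison with a second equation. No theorem of rough path theory is quoted in the proof: the one sewing argument is written out.

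We prove the following form of the theorem. Norms of derivatives are operator norms of multilinear maps on Euclidean space.

**Theorem 1.** *Let $M>0$, $\gamma\in\mathbb R$ and $\rho\in[0,1]$. Suppose that*

$$\|D^j\sigma_\mu(y)\|\le M\langle y\rangle^{\gamma-j\rho}\quad(0\le j\le N,\ 1\le\mu\le d),\qquad \kappa:=\alpha(m-\rho)+\rho-\gamma>0 .$$

*There are constants $A=A(m)$ and $C_*=C_*(\alpha,d,m)$ such that, with $R_*=(C_*2^{|\gamma|}M\|X\|)^{1/\kappa}$, every solution of (1) satisfies, for $0<t\le1$,*

$$|Y_t|\le A\,t^{-\beta}+R_*, \tag{3}$$

$$|Y_t|\le\max\{2|y_0|,\,R_*,\,1\}. \tag{4}$$

Case (a) is $(\gamma,\rho)=(0,0)$ and case (b) is $\rho=1$, with $M$ equal to $C_\sigma$ times a constant depending on $d,k,N$. Thus (3) gives (2) in both cases. In case (b) the resulting constant depends on $\gamma$. This dependence is not listed in [BCMW], but Remark 5 shows that it is unavoidable.

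Together, (3) and (4) also give [BCMW, Corollary 1.6], with the exponent $1/((m-1)\alpha)$ in case (a) lowered to $1/(m\alpha)$. The parameter $\rho$ serves to treat both cases at once. In view of [CG], we claim no novelty for the wider class of coefficients.

Several ideas are borrowed. Arguing at a maximum point and rescaling to small noise come from [CG]. That the lowest remainder controls the others was observed in [HK] and is central to [BCMW]. Treating compositions through the multiplicativity of re-expansion is the mechanism of [H, Section 4.2]. The weighted norm is the classical majorant norm. The last step of Lemma 2 is the usual sewing and absorption argument [G1, FP, D].

## 2. Definitions

### Rough paths

We follow [G2, HK, BCMW]. Let $\mathcal H$ be the real polynomial algebra whose indeterminates are the rooted trees with at most $N$ vertices, each vertex labelled in $\{1,\dots,d\}$. Its monomials are called forests. The order $|f|$ of a forest is its number of vertices, and the empty forest is the unit $1$.

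For $|f|<N$, let $I_\mu f$ be the tree obtained by joining the trees of $f$ to a new root labelled $\mu$, and extend $I_\mu$ linearly. The coproduct is the algebra homomorphism $\Delta:\mathcal H\to\mathcal H\otimes\mathcal H$ defined recursively by

$$\Delta I_\mu f=I_\mu f\otimes1+(\mathrm{id}\otimes I_\mu)\Delta f .$$

A branched $\alpha$-rough path is a family of algebra homomorphisms $X_{st}:\mathcal H\to\mathbb R$ satisfying Chen's relation $X_{st}=(X_{su}\otimes X_{ut})\Delta$ and

$$[X:h]=\sup_{s<t}\frac{|X_{st}(h)|}{(t-s)^{\alpha|h|}}<\infty$$

for each tree $h$. Hence $|X_{st}(f)|\le(\|X\|(t-s)^\alpha)^{|f|}$ for every forest $f$.

Put $\Gamma_{st}=(X_{st}\otimes\mathrm{id})\Delta$. This is an algebra homomorphism of $\mathcal H$ that does not raise orders. The recursion for $\Delta$ and Chen's relation give

$$\Gamma_{st}I_\mu f=X_{st}(I_\mu f)+I_\mu\Gamma_{st}f,\qquad X_{st}=X_{ut}\circ\Gamma_{su}. \tag{5}$$

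All these maps act componentwise on $\mathcal H^k$.

### Solutions

Let $\pi$ be the projection that deletes forests of order at least $N$. Given a path $Y$, let $p^\mu_s$ be the ordinary Taylor polynomial of $\sigma_\mu$ at $Y_s$:

$$p_s^\mu(Y_s+z)=\sum_{j<N}\frac1{j!}D^j\sigma_\mu(Y_s)[z,\dots,z].$$

Like any polynomial map on $\mathbb R^k$, it can be evaluated on $\mathcal H^k$.

We use only the following properties of a solution. The path $Y$ is continuous, and there are $W_s\in\mathcal H^k$ such that, with $\widehat Y_s=Y_s+W_s$ and $\Xi_{st}=X_{st}(W_s)$,

$$W_s=\sum_\mu I_\mu\,\pi\,p^\mu_s(\widehat Y_s), \tag{S1}$$

$$Y_t-Y_s=\int_s^tb(Y_u)\,du+Z_{st},\qquad Z_{st}=\lim_{|\mathcal P|\to0}\sum_{[u,v]\in\mathcal P}\Xi_{uv}, \tag{S2}$$

$$r_{st}:=Y_t-Y_s-\Xi_{st}=O\big((t-s)^{N\alpha}\big). \tag{S3}$$

Here $\mathcal P$ runs over partitions of $[s,t]$. The constant in (S3) is only assumed to be finite.

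These properties are part of the definition in [BCMW]. There a solution is a controlled path $\mathbf Y$, spanned by $1$ and the trees of order less than $N$, that solves a fixed point equation. Composition is defined by $\sigma_\mu(\mathbf Y)_s=\pi p_s^\mu(\mathbf Y_s)$. Set $W_s=\sum_\mu I_\mu\sigma_\mu(\mathbf Y)_s$.

* The nonconstant part of the fixed point equation says that $\mathbf Y_s=\pi\widehat Y_s$. This gives (S1), since $\pi p(\pi P)=\pi p(P)$ for every polynomial $p$.
* The constant part of the equation is (S2).
* A controlled path is continuous and satisfies $Y_t-X_{st}(\mathbf Y_s)=O((t-s)^{N\alpha})$. This gives (S3), since $\widehat Y_s-\mathbf Y_s$ consists of trees of order $N$ with bounded coefficients.

## 3. The local estimate

For $\lambda>0$ and $P=\sum_fP^ff$ in $\mathcal H$ or $\mathcal H^k$, define

$$\|P\|_\lambda=\sum_f|P^f|\,\lambda^{|f|}.$$

Orders add under multiplication, so this norm is submultiplicative. More generally, for a $j$-linear map $L$,

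$$\|L[P_1,\dots,P_j]\|_\lambda\le\|L\|\prod_i\|P_i\|_\lambda,\qquad\text{and}\qquad \|I_\mu P\|_\lambda=\lambda\|P\|_\lambda. \tag{6}$$

If $\|X\|(t-s)^\alpha\le\lambda$, then

$$|X_{st}(P)|\le\|P\|_\lambda,\qquad\|\Gamma_{st}P\|_\lambda\le\|P\|_{2\lambda}. \tag{7}$$

The first bound is immediate. For the second it suffices to show that $\|\Gamma_{st}f\|_\lambda\le(2\lambda)^{|f|}$ for each forest. This holds for $f=1$ and passes to products. By (5) it passes from $f$ to $I_\mu f$, because $\lambda^{|f|+1}+\lambda(2\lambda)^{|f|}\le(2\lambda)^{|f|+1}$.

In the next lemma $b$ may be any continuous drift.

**Lemma 2.** *There are $\varepsilon_0,C_0>0$, depending only on $\alpha$ and $d$, with the following property. Let $\ell,\tau,S>0$ and $0<\varepsilon\le\varepsilon_0$. Suppose that a solution stays in a closed ball $B$ of radius $\ell$ during an interval $J$ of length at most $\tau$. Suppose also that*

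$$\sup_B|b|\le\frac\ell\tau,\qquad\sup_B\|D^j\sigma_\mu\|\le\frac S{\ell^{j}}\quad(0\le j\le N,\ 1\le\mu\le d),\qquad\frac{S\|X\|\tau^\alpha}{\ell}\le\varepsilon .$$

*Then $|Z_{st}|\le C_0\,\varepsilon\,\ell$ for all $s<t$ in $J$.*

**Proof.** We first change units. Centre $B$ at the origin, restrict to $J$, and divide times by $\tau$. Replace

$$Y,\quad Z,\quad b(y),\quad\sigma(y),\quad X(f),\quad W^f$$

respectively by

$$Y/\ell,\quad Z/\ell,\quad\tau b(\ell y)/\ell,\quad\sigma(\ell y)/S,\quad(S/\ell)^{|f|}X(f),\quad(\ell/S)^{|f|}W^f/\ell .$$

This preserves Chen's relation and (S1)–(S3), because multiplication and $\Delta$ preserve total order and $I_\mu$ raises it by one. So we may assume $\ell=\tau=S=1$ and $\|X\|\le\varepsilon$. We take $\varepsilon_0\le1/2$. Constants $C$ depend only on $\alpha$ and $d$.

*Step 1: the expansion is bounded.* If $\|P\|_\lambda,\|P'\|_\lambda\le a$, then (6) gives

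$$\|p^\mu_s(Y_s+P)\|_\lambda\le e^a,\qquad\|p^\mu_s(Y_s+P)-p^\mu_s(Y_s+P')\|_\lambda\le e^a\|P-P'\|_\lambda. \tag{8}$$

For the second bound, change the arguments of each multilinear term one at a time.

Let $w_n$ be the $\|\cdot\|_1$ norm of the part of $W_s$ of order at most $n$. Only that part of $W_s$ affects the terms of order at most $n$ in $p_s^\mu(Y_s+W_s)$. So (S1) and (8) give $w_0=0$ and $w_{n+1}\le d\,e^{w_n}$. Hence $\|W_s\|_1=w_N\le C$ and $\|p_s^\mu(\widehat Y_s)\|_1\le C$.

Every term of $W_s$ has order at least $1$, and every term of $E^\mu_s:=(\mathrm{id}-\pi)p^\mu_s(\widehat Y_s)$ has order at least $N$. Therefore

$$\|W_s\|_\lambda\le C\lambda,\qquad\|E^\mu_s\|_\lambda\le C\lambda^N\qquad(s\in J,\ 0<\lambda\le1). \tag{9}$$

*Step 2: $\Xi$ is almost additive.* Fix $s<u<t$ in $J$, and put

$$\lambda=\varepsilon(t-s)^\alpha\le\tfrac12,\qquad\Gamma=\Gamma_{su},\qquad r=r_{su},\qquad Q=W_u+\Xi_{su}-\Gamma W_s .$$

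The definition of $r$ and the second identity in (5) give

$$\widehat Y_u-\Gamma\widehat Y_s=r+Q,\qquad X_{ut}(Q)=\Xi_{su}+\Xi_{ut}-\Xi_{st}. \tag{10}$$

The first identity in (5) and (S1) give

$$Q=\sum_\mu I_\mu\Big(\pi p^\mu_u(\widehat Y_u)-\Gamma\pi p^\mu_s(\widehat Y_s)\Big). \tag{11}$$

Fix $\mu$ and drop it from the notation. As $\Gamma$ is an algebra homomorphism, $\Gamma p_s(\widehat Y_s)=p_s(\Gamma\widehat Y_s)$. The expression in parentheses in (11) therefore equals

$$\big[\Gamma E_s-E_u\big]+\big[p_s(\widehat Y_u)-p_s(\Gamma\widehat Y_s)\big]+\big[(p_u-p_s)(\widehat Y_u)\big].$$

We bound the three brackets in $\|\cdot\|_\lambda$.

The first is at most $\|E_s\|_{2\lambda}+\|E_u\|_\lambda\le C\lambda^N$, by (7) and (9).

For the second, apply (8) with $P=Y_u-Y_s+W_u$ and $P'=\Gamma W_s$. Both have norm at most $C$, by (7) and (9). By (10), the bracket is at most $C(|r|+\|Q\|_\lambda)$.

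For the third, Taylor's theorem on the segment $[Y_s,Y_u]\subset B$ gives, for $j<N$,

$$\|D^j(p_u-p_s)(Y_u)\|=\|D^j\sigma(Y_u)-D^jp_s(Y_u)\|\le|Y_u-Y_s|^{N-j}.$$

Since $|\Xi_{su}|\le\|W_s\|_\lambda\le C\lambda$, we have both $|Y_u-Y_s|\le|r|+C\lambda$ and $|r|\le C$. Expanding the polynomial $p_u-p_s$ at $Y_u$, we bound the bracket by

$$\sum_{j<N}|Y_u-Y_s|^{N-j}\,\|W_u\|_\lambda^j\le C(|r|+\lambda)^N\le C(|r|+\lambda^N).$$

In (11) each $I_\mu$ contributes a factor $\lambda$, so

$$\|Q\|_\lambda\le C\lambda\big(\|Q\|_\lambda+|r|+\lambda^N\big).$$

Take $\varepsilon_0$ so small that $C\varepsilon_0\le1/2$, and absorb the first term on the right. By (7) and (10),

$$|\Xi_{su}+\Xi_{ut}-\Xi_{st}|\le\|Q\|_\lambda\le C\lambda\big(|r_{su}|+\lambda^N\big). \tag{12}$$

*Step 3: summation.* Let $K$ be the supremum of $|r_{st}|/(t-s)^{N\alpha}$ over $s<t$ in $J$. It is finite by (S3). Put $\theta=(N+1)\alpha>1$. The right side of (12) is at most $C\varepsilon(K+1)(t-s)^\theta$.

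The Riemann sums in (S2) over the partitions of $[s,t]$ into $2^n$ and $2^{n+1}$ equal pieces differ by $2^n$ terms of the form (12). Summing over $n$ gives

$$|Z_{st}-\Xi_{st}|\le C\varepsilon(K+1)\sum_{n\ge0}2^n\big(2^{-n}(t-s)\big)^\theta\le C\varepsilon(K+1)(t-s)^\theta. \tag{13}$$

By (S2), $|r_{st}|\le(t-s)+|Z_{st}-\Xi_{st}|$. Since $t-s\le1$ and $N\alpha\le1<\theta$, it follows that

$$K\le1+C\varepsilon(K+1).$$

Thus $K\le3$ if $\varepsilon_0$ is small enough. Finally, (13) and $|\Xi_{st}|\le\|W_s\|_\varepsilon\le C\varepsilon$ give $|Z_{st}|\le C_0\varepsilon$. ∎

## 4. The global bound

We return to $b(y)=-|y|^{m-1}y$ and the hypotheses of Theorem 1. Fix

$$\varepsilon=\min\{\varepsilon_0,\ 4^{-m-1}/C_0\},\qquad C_*=2^{N+1}/\varepsilon .$$

The next lemma says that a large solution was larger a moment earlier.

**Lemma 3.** *Let $t\in(0,1]$ and suppose that $R:=|Y_t|\ge\max\{1,R_*\}$. Put $\tau=2^{-m-2}R^{\rho-m}$.*

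1. *If $t<\tau$, then $|y_0|\ge R/2$.*
2. *If $t\ge\tau$, then $|Y_{t-\tau}|\ge R+\frac12\tau(R/2)^m$.*

**Proof.** Let $B$ be the closed ball with centre $Y_t$ and radius $\ell=R^\rho/2\le R/2$, and let $\nu=Y_t/R$. For $y\in B$ we have $R/2\le\nu\cdot y\le|y|\le\langle y\rangle\le2R$. Hence on $B$, with $S=2^{|\gamma|+N}MR^\gamma$,

$$|b|\le(2R)^m=\frac{\ell}{2\tau},\qquad\nu\cdot b\le-(R/2)^m,\qquad\|D^j\sigma_\mu\|\le S\ell^{-j}.$$

By the definitions of $\kappa$ and $R_*$,

$$\frac{S\|X\|\tau^\alpha}\ell\le2^{|\gamma|+N+1}M\|X\|R^{-\kappa}=\varepsilon\,(R_*/R)^\kappa\le\varepsilon. \tag{14}$$

Let $s$ be the smallest time in $[\max\{t-\tau,0\},t]$ such that $Y$ stays in $B$ on $[s,t]$. Lemma 2 gives

$$|Z_{st}|\le4^{-m-1}\ell=\tfrac12\tau(R/2)^m .$$

By (S2), $|Y_s-Y_t|\le\ell/2+4^{-m-1}\ell<\ell$. So $Y_s$ lies in the interior of $B$, and continuity forces $s=\max\{t-\tau,0\}$.

If $t<\tau$, then $y_0\in B$, which proves part 1. If $t\ge\tau$, then $s=t-\tau$ and

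$$|Y_s|\ge\nu\cdot Y_s=R-\int_s^t\nu\cdot b(Y_u)\,du-\nu\cdot Z_{st}\ge R+\tfrac12\tau(R/2)^m .\qquad∎$$

**Proof of Theorem 1.** Choose $A\ge1$ with $A^{m-1}>\beta\,2^{m\beta+m+1}$. The function $|Y_t|-At^{-\beta}$ is continuous on $(0,1]$ and tends to $-\infty$ as $t\to0$. It therefore attains its maximum at some $t\in(0,1]$.

Suppose this maximum exceeds $R_*$. Then $R=|Y_t|$ satisfies $R\ge R_*$ and $R\ge At^{-\beta}\ge1$. In particular $\tau\le R^{1-m}/2\le t/2$. We use in turn Lemma 3, maximality, the mean value theorem with $\beta+1=m\beta$, and the bound $t^{-\beta}\le R/A$:

$$\begin{aligned}
2^{-m-1}\tau R^m&\le|Y_{t-\tau}|-|Y_t|\le A\big((t-\tau)^{-\beta}-t^{-\beta}\big)\\
&\le A\beta\tau\,(t/2)^{-m\beta}\le\beta\,2^{m\beta}A^{1-m}\,\tau R^m .
\end{aligned}$$

This contradicts the choice of $A$ and proves (3).

For (4), let $t$ maximise $|Y_t|$ on $[0,1]$. If $|Y_t|>\max\{2|y_0|,R_*,1\}$, then $t>0$ and Lemma 3 applies, but neither of its conclusions can hold. ∎

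## 5. Two remarks

**Remark 4 (small times).** The same argument gives the small-time estimate of [BCMW, Theorem 1.5]. In Lemma 3 the hypothesis $R\ge R_*$ was used only in (14). If we apply Lemma 2 with $\min\{\tau,t\}$ in place of $\tau$, that hypothesis can be replaced by

$$R_*^\kappa R^{\gamma-\rho}t^\alpha\le1 .$$

Let $t$ be the first time, if any, at which $\langle Y_t\rangle=2\langle y_0\rangle$. Then $R^2=3+4|y_0|^2$ and neither conclusion of Lemma 3 holds, so the displayed inequality fails. Consequently

$$\langle Y_t\rangle\le2\langle y_0\rangle\qquad\text{whenever}\qquad\|X\|\,t^\alpha\le c\,\langle y_0\rangle^{\rho-\gamma},$$

with $c=c(\alpha,d,m,\gamma,M)>0$. The restriction $t\lesssim\langle y_0\rangle^{1-m}$ of [BCMW] is not needed, though our $c$ also depends on $m$ and $\gamma$.

**Remark 5 (the exponent and the constant in case (b)).** Take $d=k=1$ and $\sigma(y)=2\alpha^{-1}(1+\beta)\langle y\rangle^\gamma$, with $\gamma$ and $\kappa$ as in (b). For $R>1$ put

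$$Y_t=(R^{1-m}+1-t)^{-\beta},\qquad x_t=\int_0^t\frac{(1+\beta)Y_u^m}{\sigma(Y_u)}\,du .$$

Then $\dot Y=\beta Y^m=-Y^m+\sigma(Y)\dot x$. So $Y$ solves (1) for the rough path $X$ given by the iterated integrals of the smooth path $x$.

We have $m-\gamma=\kappa+(m-1)(1-\alpha)$, $Y_t\le R$ and $Y_t^{m-1}\le(1-t)^{-1}$. Hence

$$0\le\dot x_t\le\tfrac12R^\kappa\alpha(1-t)^{\alpha-1},\qquad\text{so}\qquad|x_t-x_s|\le\tfrac12R^\kappa|t-s|^\alpha .$$

As $x$ is monotone, $|X_{st}(h)|\le|x_t-x_s|^{|h|}$. Thus $\|X\|\le R^\kappa/2$, while $Y_1=R$.

Letting $R\to\infty$ shows that the exponent $1/\kappa$ in (2) cannot be lowered in case (b), and that $C\ge2^{1/\kappa}$ for this $\sigma$. As $\gamma$ increases to $1+(m-1)\alpha$, the constant $C_\sigma$ stays bounded while $\kappa\to0$. So $C$ must depend on $\gamma$.

## References

[ABZ] L. Agabiti, A. Bonicelli, L. Zambotti, *Remainders of generalised Taylor expansions and a priori bounds for rough differential equations*, arXiv:2607.18635 (2026).

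[BCMW] T. Bonnefoi, A. Chandra, A. Moinat, H. Weber, *A priori bounds for rough differential equations with a non-linear damping term*, J. Differential Equations 318 (2022), 58–93. Numbering follows arXiv:2011.06645.

[CG] I. Chevyrev, M. Gubinelli, *Large field problem in coercive singular PDEs*, arXiv:2510.20716 (2025).

[D] A. M. Davie, *Differential equations driven by rough paths: an approach via discrete approximation*, Appl. Math. Res. Express (2008).

[FP] D. Feyel, A. de La Pradelle, *Curvilinear integrals along enriched paths*, Electron. J. Probab. 11 (2006), 860–892.

[G1] M. Gubinelli, *Controlling rough paths*, J. Funct. Anal. 216 (2004), 86–140.

[G2] M. Gubinelli, *Ramification of rough paths*, J. Differential Equations 248 (2010), 693–721.

[H] M. Hairer, *A theory of regularity structures*, Invent. Math. 198 (2014), 269–504.

[HK] M. Hairer, D. Kelly, *Geometric versus non-geometric rough paths*, Ann. Inst. Henri Poincaré Probab. Stat. 51 (2015), 207–251.

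[MW] A. Moinat, H. Weber, *Local bounds for stochastic reaction diffusion equations*, Electron. J. Probab. 25 (2020).

[Y] K. Ying, *Non-explosion principles for branched rough differential equations with unbounded coefficients*, arXiv:2606.09904 (2026).
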